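\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,url}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ddbar}{\partial\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{\bf A short proof of the Moser-Trudinger inequality\\ in the complex Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinh, Marinescu and Vu proved a Moser-Trudinger inequality for the complex
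Sobolev space with respect to Monge-Amp\`ere measures with H\"older continuous
potentials. We deduce their theorem from two elementary estimates for
convolutions. The proof uses no induction, slicing or capacity, and does not
rely on the classical inequality in $\R^2$. It also applies to the maximal
function of the regularizations, and the constant in the exponential has the
optimal order in the H\"older exponent.
\end{abstract}

\noindent
\textbf{\textit{Keywords:}} complex Sobolev space, Moser-Trudinger inequality,
Monge-Amp\`ere measure, regularization.

\noindent
\textbf{\textit{Mathematics Subject Classification 2020:}} 32U05, 32W20, 46E35.

\section{Introduction}

The inequality of Trudinger and Moser \cite{Moser,Trudinger} takes the place of
the Sobolev embedding at the critical exponent. On a plane domain, it gives a
uniform local bound for the integral of $e^{\alpha u^2}$ when $u$ runs over the
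unit ball of $W^{1,2}$ and $\alpha>0$ is small. Dinh, Marinescu and Vu
\cite{DMV} found a counterpart of this bound in every complex dimension. The
purpose of this note is to give a short proof of their result. We begin with the
notation.

Let $\Omega$ be a domain in $\C^n$. The \emph{complex Sobolev space}
$W^{1,2}_*(\Omega)$ of Dinh-Sibony and Vigny \cite{DS,Vigny} consists of the
real functions $u\in W^{1,2}(\Omega)$ such that
\begin{equation}\label{e:def}
i\partial u\wedge\dbar u\le T
\end{equation}
for some closed positive $(1,1)$-current $T$ of finite mass $\|T\|$ on $\Omega$.
Its norm is given by $\|u\|_*^2:=\|u\|_{L^2}^2+\inf\|T\|$, where the infimum is
over all such $T$. We write $\ddc=\frac i\pi\ddbar$, abbreviate
plurisubharmonic to p.s.h., and put
$\|v\|_{\Cc^\beta}:=\sup_{x\ne y}|v(x)-v(y)|/\|x-y\|^\beta$.

\begin{theorem}[{\cite[Theorem 1.2]{DMV}}]\label{t:DMV}
Let $K\subset\Omega$ be compact and let $0<\beta\le1$. There are constants
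$\alpha>0$ and $c>0$, depending only on $\Omega,K,\beta$, with the following
property. If $v_1,\ldots,v_n$ are p.s.h.\ on $\Omega$ with
$\|v_j\|_{\Cc^\beta}\le1$, if $\mu:=\ddc v_1\wedge\cdots\wedge\ddc v_n$, and if
$u\in W^{1,2}_*(\Omega)$ satisfies $\|u\|_*\le1$, then
\begin{equation}\label{e:main}
\int_K e^{\alpha|u|^2}d\mu\le c.
\end{equation}
In particular, $u\in L^p_{loc}(\mu)$ for all $1\le p<\infty$.
\end{theorem}

Since $\mu$ may be singular, one has to say which values of $u$ are integrated.
Denote by $\B_r$ the open ball of center $0$ and radius $r$. Fix once and for all
a smooth radial function $\chi\ge0$ of integral $1$ with support in $\B_1$, and
put $\chi_\eps(h):=\eps^{-2n}\chi(h/\eps)$. The \emph{standard regularization}
of a locally integrable function $\psi$ is
$$\psi_\eps(x):=\int\psi(x+h)\chi_\eps(h)\,d\Leb(h).$$
The representative of $u$ used in \cite{DMV} is the pointwise limit, outside a
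pluripolar set, of $u_{\eps_k}$ for a suitable sequence $\eps_k\to0$. We will
bound all the $u_\eps$ at once. This gives the following stronger statement, which
does not presuppose the existence of a representative.

\begin{theorem}\label{t:max}
Let $K,\beta,\mu,u$ be as in Theorem \ref{t:DMV} and put
$\delta:=\frac18\min\{1,\dist(K,\C^n\setminus\Omega)\}$. There are positive
constants $a=a(\Omega,K)$ and $c=c(\Omega,K,\beta)$ such that
\begin{equation}\label{e:max}
\int_K\ \sup_{0<\eps\le\delta}e^{a\beta|u_\eps|^2}\,d\mu\le c.
\end{equation}
Moreover, as $\eps\to0$, the functions $u_\eps$ converge $\mu$-almost everywhere
on $K$ to a function $\tilde u$, and
\begin{equation}\label{e:rate}
\|u_\eps-\tilde u\|_{L^2(K,\mu)}\le c\,\eps^{\beta/2}
\quad\text{for}\quad 0<\eps\le\delta.
\end{equation}
\end{theorem}

Thus one can take $\alpha=a\beta$ in \eqref{e:main}. The argument of \cite{DMV}
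gives a constant of order $\beta^n$, and Example \ref{ex:sharp} shows that the
order $\beta$ cannot be improved. The convergence of $u_\eps$ is known to hold
even outside a pluripolar set \cite{VV}, but we will not use this fact.

Here is a consequence of Theorem \ref{t:max}. For the Lebesgue measure it is
\cite[Corollary 1.5]{DMV}; see \cite{DKN} for closely related continuity
properties of $\mu$.

\begin{corollary}\label{c:Lp}
Let $K$ and $\mu$ be as above. If a bounded sequence $(u^{(k)})_k$ in
$W^{1,2}_*(\Omega)$ tends to $u\in W^{1,2}_*(\Omega)$ as distributions, then
$\tilde u^{(k)}\to\tilde u$ in $L^p(K,\mu)$ for all $1\le p<\infty$.
\end{corollary}

Let us recall the earlier proofs. In \cite{DMV}, the case of the Lebesgue
measure is derived from Moser's theorem by slicing currents and by induction on
the dimension. A second induction inserts the factors $\ddc v_j$ one at a time.
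It rests on energy estimates for $u$ against Monge-Amp\`ere measures, which are
extended to discontinuous $u$ through convergence in capacity. Recently,
N.~C.~Nguyen \cite{Nguyen} simplified the construction of the representative and
the proof of the Lebesgue case, which he again reduces to dimension one.
Vigny and Vu \cite{VV} used p.s.h.\ functions to control $|u|^q$ for $q<2$; their
method gives the inequality with $|u|^q$ in place of $|u|^2$.

Our proof treats $\mu$ directly. Write locally $T=i\ddbar\varphi$ and let
$\eps=e^{-t}$. In Section \ref{s:reg}, we show that
$$\Big(\frac{d}{dt}u_\eps(x)\Big)^2\le\frac{d^2}{dt^2}\varphi_\eps(x)
\qquad\text{and}\qquad
\int_K(\varphi_\eps-\varphi)\,d\mu=O(\eps^\beta).$$
The first estimate gives $|u_\eps|=O(\sqrt{1+t})$ at every point. Together, the two
estimates show that the regularizations at smaller scales stay within distance
$1$ of $u_\eps$, except on a set of $\mu$-measure $O(e^{-\beta t})$. This is the
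required Gaussian decay; the details are in Section \ref{s:proof}.

Several ingredients come from earlier work. Making the radius of a convolution a
complex variable is a device of Kiselman and Demailly
\cite{Demailly-reg,Kiselman}. Our first estimate is the analogue, in that
variable, of Vigny's observation that convolution preserves \eqref{e:def}
\cite[Lemma 5]{Vigny}. The variable $t$ and the bound by $\sqrt t$ appear in
Moser's treatment of radial functions \cite{Moser}. Estimates of the second
kind, with some positive exponent, belong to the theory of Monge-Amp\`ere
measures with H\"older potentials \cite{DDGHKZ,DN,DNS}. We obtain the exponent
$\beta$ in one step, by translating the potentials instead of smoothing them.

\section{Properties of the standard regularization}\label{s:reg}

From now on, $\lesssim$ denotes an inequality up to a constant depending only on
$n$ and the fixed kernel $\chi$. We first list the classical facts that we use,
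see \cite{BT} and \cite[Chapters I and III]{Demailly-book}.

\smallskip\noindent
{\bf P.s.h.\ functions and wedge-products.}
If $\varphi$ is p.s.h., then $\varphi_\eps$ is smooth and p.s.h., and it decreases
pointwise to $\varphi$ as $\eps$ decreases to $0$. If $v$ is a continuous p.s.h.\
function and $R$ is a closed positive current, then $\ddc v\wedge R:=\ddc(vR)$ is
closed and positive. The resulting products $\ddc v_1\wedge\cdots\wedge\ddc v_l$
are symmetric and additive in the $v_j$, and put no mass on pluripolar sets.

\smallskip\noindent
{\bf Local potentials.}
Every closed positive $(1,1)$-current $T$ of finite mass on $\B_8$ can be written
\begin{equation}\label{e:pot}
T=i\ddbar\varphi\quad\text{with }\varphi\text{ p.s.h.\ on }\B_8
\text{ and }\|\varphi\|_{L^1(\B_7)}\lesssim\|T\|.
\end{equation}
We recall the reason. By the $\ddbar$-lemma, a closed real $(1,1)$-current of
finite mass on $\B_8$ has a real potential, which is locally integrable because
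its Laplacian is a measure. So $i\ddbar$ maps the Fr\'echet space of real
$\varphi\in L^1_{loc}(\B_8)$ with $\|i\ddbar\varphi\|<\infty$ onto the Banach
space of these currents. The open mapping theorem gives the bound in
\eqref{e:pot}.

\medskip

The following lemma is the only place where the inequality \eqref{e:def} is used.

\begin{lemma}\label{l:scale}
Let $u\in W^{1,2}(\B_7)$ be real and let $\varphi$ be p.s.h.\ on $\B_7$, with
$i\partial u\wedge\dbar u\le i\ddbar\varphi$. Fix $x\in\B_1$ and define the
smooth functions $f(t):=u_{e^{-t}}(x)$ and $g(t):=\varphi_{e^{-t}}(x)$ for
$t\ge-1$. Then $(f')^2\le g''$, and
\begin{equation}\label{e:scale}
\int_t^\infty f'(s)^2\,ds\le g(t-1)-g(t)\quad\text{for}\quad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be a smooth function on $\B_7$ and put $\eps:=e^{-t}$. Since $\chi$ is
radial, we have
$$\psi_\eps(x)=\int\psi(x+e^{-\zeta}y)\chi(y)\,d\Leb(y)$$
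for every $\zeta\in\C$ with real part $t$. Apply $\partial/\partial\zeta$ and
$\partial^2/\partial\zeta\partial\bar\zeta$ to both sides at $\zeta=t$, and
substitute $h=\eps y$. We get
\begin{align*}
\frac12\,\frac{d}{dt}\psi_\eps(x)
&=-\int\sum_j h_j\frac{\partial\psi}{\partial z_j}(x+h)\,\chi_\eps(h)\,d\Leb(h),\\
\frac14\,\frac{d^2}{dt^2}\psi_\eps(x)
&=\int\sum_{j,k}h_j\bar h_k
\frac{\partial^2\psi}{\partial z_j\partial\bar z_k}(x+h)\,\chi_\eps(h)\,d\Leb(h).
\end{align*}
For fixed $t$, each side of these identities is the pairing of $\psi$ with a test
function. Hence they hold for every locally integrable $\psi$, with derivatives
in the sense of distributions. Use the first one for $u$ and the second one for
$\varphi$. The Cauchy-Schwarz inequality and then the hypothesis give
$$\frac14f'(t)^2\le\int\Big|\sum_jh_j\frac{\partial u}{\partial z_j}(x+h)\Big|^2
\chi_\eps(h)\,d\Leb(h)\le\frac14g''(t).$$
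In particular, $g$ is convex. Also $g'\le0$ because $\varphi$ is p.s.h. Therefore
$$\int_t^\infty f'(s)^2\,ds\le\int_t^\infty g''(s)\,ds\le-g'(t)\le g(t-1)-g(t),$$
which is \eqref{e:scale}.
\end{proof}

The H\"older continuity of the potentials enters only through the next lemma, which
does not involve $u$.

\begin{lemma}\label{l:translate}
Let $v_1,\ldots,v_n$ be p.s.h.\ on $\B_7$ with $\|v_j\|_{\Cc^\beta}\le1$ for some
$0<\beta\le1$, and put $\mu:=\ddc v_1\wedge\cdots\wedge\ddc v_n$. Then, for every
integrable p.s.h.\ function $\varphi$ on $\B_7$ and every $0<\eps\le1$,
\begin{equation}\label{e:translate}
\int_{\B_1}(\varphi_\eps-\varphi)\,d\mu\lesssim\eps^\beta\|\varphi\|_{L^1(\B_7)}.
\end{equation}
In particular, $\mu(\B_1)\lesssim1$.
\end{lemma}

\begin{proof}
We start with the usual gluing of p.s.h.\ functions. Put
$v_0:=\sum_{j=1}^n(v_j-v_j(0))$ and $\rho(z):=2n(\|z\|^2-2)$. As
$|v_0(z)|\le n\|z\|^\beta$, we have $\rho<v_0$ on $\B_1$ and $\rho>v_0$ on
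$\partial\B_2$. So the function $v$ equal to $\max\{v_0,\rho\}$ on $\B_2$ and to
$\rho$ elsewhere is p.s.h.\ on $\C^n$, and $\|v\|_{\Cc^\beta(\B_7)}\lesssim1$.
Since $v=v_0$ on $\B_1$, the measure $\nu:=(\ddc v)^n$ dominates $\mu$ there. Fix
a smooth function $\tau\ge0$ with support in $\B_5$ and equal to $1$ near
$\overline\B_4$.

Let $h\in\C^n$ with $\|h\|\le1$. Put $v^h(z):=v(z-h)$, $\tau^h(z):=\tau(z-h)$ and
$\nu^h:=(\ddc v^h)^n$. Thus $\nu^h$ is the image of $\nu$ under $x\mapsto x+h$.
We have
$$\nu^h-\nu=\ddc(wR),\quad\text{where}\quad w:=v^h-v\quad\text{and}\quad
R:=\sum_{j=0}^{n-1}(\ddc v^h)^j\wedge(\ddc v)^{n-1-j}.$$
The current $R$ is closed and positive, and $|w|\lesssim\|h\|^\beta$ on $\B_5$.
Outside $\overline\B_3$, we have $v=\rho$ and $v^h=\rho(\cdot-h)$, so that
\begin{equation}\label{e:outside}
\nu^h=\nu=(\ddc\rho)^n,\qquad R=n(\ddc\rho)^{n-1},\qquad
w=2n\big(\|h\|^2-2\,\mathrm{Re}\langle z,h\rangle\big).
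\end{equation}
Consider
$$E:=\tau^h\nu^h-\tau\nu-\ddc(\tau wR).$$
It is supported in $\B_6$, and it vanishes near $\overline\B_3$ because
$\tau=\tau^h=1$ there. By \eqref{e:outside}, it is therefore a smooth form with
$\|E\|_{L^\infty}\lesssim\|h\|$.

Assume first that $\varphi$ is smooth and p.s.h.\ near $\overline\B_6$. Then
$$\int\tau(x)\big(\varphi(x+h)-\varphi(x)\big)\,d\nu(x)
=\int\varphi\,(\tau^h\nu^h-\tau\nu)
=\int\tau w\,\ddc\varphi\wedge R+\int\varphi E.$$
The last integral is $\lesssim\|h\|\,\|\varphi\|_{L^1(\B_6)}$. Since
$\ddc\varphi\wedge R\ge0$ and $R$ is closed, the preceding one satisfies
$$\int\tau w\,\ddc\varphi\wedge R\lesssim\|h\|^\beta\int\tau\,\ddc\varphi\wedge R
=\|h\|^\beta\int\varphi\,\ddc\tau\wedge R\lesssim\|h\|^\beta\|\varphi\|_{L^1(\B_6)},$$
where we used \eqref{e:outside} on the support of $\ddc\tau$. Integrating in $h$
against $\chi_\eps$ gives
$$\int\tau(\varphi_\eps-\varphi)\,d\nu\lesssim\eps^\beta\|\varphi\|_{L^1(\B_6)}.$$
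As $\varphi_\eps\ge\varphi$, the left-hand side is at least
$\int_{\B_1}(\varphi_\eps-\varphi)\,d\mu$.

For a general $\varphi$, apply this bound to $\varphi_\eta$ with $0<\eta<1$. We
have $\|\varphi_\eta\|_{L^1(\B_6)}\le\|\varphi\|_{L^1(\B_7)}$, and the nonnegative
functions $(\varphi_\eta)_\eps-\varphi_\eta$ tend pointwise to
$\varphi_\eps-\varphi$ as $\eta\to0$. Fatou's lemma gives \eqref{e:translate}.
For the last assertion, take $\varphi(z)=\|z\|^2$ and $\eps=1$; then
$\varphi_\eps-\varphi$ is a positive constant.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:max}]
Cover $K$ by finitely many balls of radius $\delta$ with centers $p\in K$. For
each of them, replace $u$ and $v_j$ by the functions $\delta^nu(p+\delta z)$ and
$v_j(p+\delta z)$ of $z\in\B_8$. This does not increase $\|u\|_*$ or
$\|v_j\|_{\Cc^\beta}$. So it is enough to prove the assertions with $\B_8$, $\B_1$
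and $1$ in place of $\Omega$, $K$ and $\delta$.

By \eqref{e:pot}, there is a p.s.h.\ function $\varphi$ such that
$i\partial u\wedge\dbar u\le i\ddbar\varphi$ and
$\|\varphi\|_{L^1(\B_7)}\lesssim1$. For $x\in\B_1$ and integers $k\ge0$, put
$$f_x(t):=u_{e^{-t}}(x),\qquad M(x):=\sup_{t\ge0}|f_x(t)|,\qquad
G_k(x):=\int_k^\infty|f_x'(t)|\,dt.$$
The functions $M$ and $G_k$ are lower semicontinuous, hence Borel.

\smallskip\noindent
{\bf Step 1: a bound at every point.}
We have $|f_x(0)|\lesssim\|u\|_{L^2}\le1$, and
$|\varphi_\eps(x)|\lesssim\|\varphi\|_{L^1(\B_7)}$ for $\eps=1$ and $\eps=e$. By
\eqref{e:scale} with $t=0$, there is a constant $A\ge1$, depending only on $n$ and
$\chi$, such that
\begin{equation}\label{e:energy}
f_x(0)^2+\int_0^\infty f_x'(t)^2\,dt\le A.
\end{equation}
The Cauchy-Schwarz inequality gives $|f_x(t)|\le\sqrt{A(1+t)}$. Using this for
$t\le k$, we obtain
\begin{equation}\label{e:split}
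M\le\sqrt{A(1+k)}+G_k\quad\text{on }\B_1.
\end{equation}

\smallskip\noindent
{\bf Step 2: the small scales.}
For every integer $j\ge1$, the Cauchy-Schwarz inequality and \eqref{e:scale} give
$$\Big(\int_j^{j+1}|f_x'(t)|\,dt\Big)^2
\le\varphi_{e^{1-j}}(x)-\varphi_{e^{-j}}(x)\le\varphi_{e^{1-j}}(x)-\varphi(x).$$
By Lemma \ref{l:translate}, the integral of the left-hand side over $\B_1$ with
respect to $\mu$ is $\lesssim e^{-\beta j}$. This bound also holds for $j=0$, by
\eqref{e:energy} and $\mu(\B_1)\lesssim1$. Hence, by Minkowski's inequality,
\begin{equation}\label{e:tail}
\|G_k\|_{L^2(\B_1,\mu)}\lesssim\sum_{j\ge k}e^{-\beta j/2}
\lesssim\beta^{-1}e^{-\beta k/2}.
\end{equation}

\smallskip\noindent
{\bf Step 3: conclusion.}
If $k\ge1$ and $G_k(x)\le1$, then $M(x)^2\le2A(1+k)+2\le6Ak$ by \eqref{e:split}.
So Chebyshev's inequality and \eqref{e:tail} yield
$$\mu\big(\B_1\cap\{M^2>6Ak\}\big)\le\mu\big(\B_1\cap\{G_k>1\}\big)
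\lesssim\beta^{-2}e^{-\beta k}.$$
Take $a:=1/(12A)$. Splitting $\B_1$ into the sets $\{M^2\le6A\}$ and
$\{6Ak<M^2\le6A(k+1)\}$ for $k\ge1$, which cover it up to a $\mu$-null set, we get
$$\int_{\B_1}e^{a\beta M^2}d\mu
\lesssim1+\beta^{-2}\sum_{k\ge1}e^{\beta(k+1)/2}e^{-\beta k}\lesssim\beta^{-3}.$$
This proves \eqref{e:max}.

By \eqref{e:tail}, $G_0(x)$ is finite for $\mu$-almost every $x\in\B_1$. At such a
point, $f_x(t)$ has a limit $\tilde u(x)$ as $t\to\infty$, and
$|u_\eps(x)-\tilde u(x)|\le G_k(x)$ for $e^{-k-1}<\eps\le e^{-k}$. Thus
\eqref{e:rate} also follows from \eqref{e:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:DMV}]
Pluripolar sets are $\mu$-null. So any function which is the limit of a sequence
$u_{\eps_k}$, $\eps_k\to0$, outside a pluripolar set coincides with $\tilde u$ at
$\mu$-almost every point of $K$. Since
$|\tilde u|\le\sup_{0<\eps\le\delta}|u_\eps|$, the estimate \eqref{e:max} gives
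\eqref{e:main} with $\alpha=a\beta$. The last assertion holds because
$|s|^pe^{-\alpha s^2}$ is bounded on $\R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Lp}]
By linearity, we may assume that $u=0$ and $\|u^{(k)}\|_*\le1$. For fixed
$0<\eps\le\delta$, the functions $u^{(k)}_\eps$ are uniformly bounded on $K$ and
tend pointwise to $0$. By \eqref{e:rate}, we have
$\limsup_k\|\tilde u^{(k)}\|_{L^2(K,\mu)}\le c\,\eps^{\beta/2}$. Letting
$\eps\to0$ gives the convergence in $L^2(K,\mu)$. By \eqref{e:max}, the sequence
is bounded in $L^q(K,\mu)$ for every finite $q$, and H\"older's inequality
completes the proof.
\end{proof}

\begin{example}\label{ex:sharp}
Moser's truncated logarithms show that $\alpha$ is at most of order $\beta$. Take
$\Omega=\B_2$, $K=\overline\B_1$ and $v_j(z)=\|z\|^\beta$, so that
$\mu(\B_r)=\beta^nr^{n\beta}$. Put $\ell(z):=\log\|z\|$ and, for $L\ge1$,
$$u:=L^{-1/2}\min\big\{L,\max\{-\ell,0\}\big\}.$$
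Let $\theta$ be the convex function on $\R$ which vanishes on $(-\infty,-L]$ and
satisfies $\theta''=L^{-1}\mathbf 1_{(-L,0)}$. Then
$$i\partial u\wedge\dbar u=\theta''(\ell)\,i\partial\ell\wedge\dbar\ell
\le i\ddbar(\theta\circ\ell).$$
The mass of the last current on $\B_2$ does not depend on $L$, because
$\theta\circ\ell-\ell$ is constant outside $\B_1$. As $|u|\le|\ell|$, we get
$\|u\|_*\le C$ for a constant $C$ depending only on $n$. On the other hand,
$u^2=L$ on the ball of radius $e^{-L}$, whence
$$\int_Ke^{\alpha(u/C)^2}d\mu\ge\beta^ne^{(\alpha/C^2-n\beta)L}.$$
Letting $L\to\infty$, we see that \eqref{e:main} forces $\alpha\le nC^2\beta$.
\end{example}

\end{document}
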